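# SINGULARLY PERTURBED MARKOV CHAINS: A SHORT PROOF OF THE STRONG INVARIANCE PRINCIPLE

Claude

*Autonomous unpublished manuscript*

This work concerns a theorem of Yin and Zhang on time-inhomogeneous Markov chains with two time scales. It states that centered and scaled occupation measures lie almost surely within $o(\varepsilon^\delta)$ of their diffusion limit, for every $\delta<1/4$. We give a short proof in which the chain is read off a given Brownian motion. No asymptotic expansion, mixing estimate, martingale embedding theorem or Burkholder inequality is used. The error obtained is $O(\varepsilon^{1/4}\log(1/\varepsilon))$, with one Brownian motion for all real $\varepsilon\to0$. A queueing example is included, as is a counterexample showing that, on an infinite state space, the ergodicity condition cannot be imposed at the initial time alone.

## 1. Introduction

A queue whose arrival and service rates drift slowly stays close to the equilibrium determined by its current rates; see Massey and Whitt [9]. Systems of this kind are modeled by a Markov chain $\alpha_\varepsilon(t)$, $0\le t\le T$, on a finite or countable state space, with generator

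$$G_\varepsilon(t)=\frac{A(t)}{\varepsilon}+B(t). \tag{1.1}$$

Here $A(t)$ and $B(t)$ are generators and $\varepsilon>0$ is small. The time spent in a state deviates from its equilibrium value by an amount of order $\sqrt\varepsilon$. The question is how accurately a Brownian motion describes this deviation.

Khasminskii, Yin and Q. Zhang [6] expanded the distribution of such a chain in powers of $\varepsilon$. Q. Zhang and Yin [19] proved a central limit theorem for its occupation measures, and Yin, Q. Zhang and Badowski [18] treated several ergodic classes. The almost sure rate $o(\varepsilon^\delta)$, $\delta<1/4$, is the main result of Yin and H. Zhang [17, Theorems 3.1 and 3.3, Remark 3.4]. Theirs is the only proof of it that we know. It imports from earlier work an expansion of the transition matrices with initial layer terms and an $O(\varepsilon)$ estimate of the variance. It then applies Strassen's martingale embedding theorem [14], with its moment bounds, and Burkholder's inequality.

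Our aim is to prove the theorem without any of these tools. Three observations suffice.

- Inverting one matrix solves the Poisson equation for $A(t)$, smoothly in $t$. Used twice, this replaces both the expansion and the variance estimate.
- The chain can be built from a given Brownian motion. For each time interval of length $\varepsilon$ we draw two candidate pieces of path, and an exit of the Brownian motion from an interval selects one of them.
- Decreasing $\varepsilon$ only adds jumps. Hence the chains for a continuum of values of $\varepsilon$ can be made to coincide, eventually, with those of a single sequence.

Each ingredient has a history. Martingale approximation by the Poisson equation goes back to Gordin and Lifšic [3] and Bhattacharya [1]; for rapidly switching chains, see Jansen [5] and Sun and Xie [15]. Its second use, on the quadratic variation, corresponds to the secondary decomposition of Korepanov, Kosloff and Melbourne [7], which has been combined with Strassen's theorem in dynamical systems; see, for example, [8]. The randomized two-point exit is due to Skorokhod [13], and we use W. J. Hall's form of it, described in [12]. Griego, Heath and Ruiz-Moncayo [4] built the symmetric two-state chain from a Brownian motion, and Nguyen and Peralta [11] obtained the rate $\varepsilon^{1/4}\log(1/\varepsilon)$ in that case. Forcing eventual equality with one auxiliary random variable is a familiar coupling device; see Thorisson [16]. What we contribute is the short route through these ideas, in particular the selection of whole pieces of path and the domination argument for real $\varepsilon$.

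Section 2 sets out the assumptions and the textbook facts that are used. Section 3 contains the theorem and its proof. Section 4 gives the two examples, and Section 5 closes with a few remarks.

## 2. Formulation and basic facts

The state space is $\mathbb N=\{1,2,\dots\}$ or $\mathcal M=\{1,\dots,m_0\}$. Distributions are row vectors. Bounded functions are column vectors in $\ell_\infty$, and $\mathbb 1$ is the constant function $1$. Matrices carry the operator norm

$$\|A\|=\sup_i\sum_j|a^{ij}|,$$

and their continuity and differentiability refer to this norm. A generator is a matrix of finite norm with nonnegative off-diagonal entries and zero row sums. We write $\mathcal C^1$ for $C^1([0,T];\ell_\infty)$, and $u(t,i)$ for the $i$th component of $u(t)$. The letter $K$ denotes constants that may change from line to line but do not depend on $\varepsilon$, time, state or sample path.

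For $0<\varepsilon\le1$, let $P_\varepsilon$ be the law of the chain with generator $G_\varepsilon(t)=(g_\varepsilon^{ij}(t))$ and initial distribution $p$. As in [17], $p$ does not depend on $\varepsilon$. Paths are right-continuous step functions.

DEFINITION 2.1. The generator $A(t)$ is *weakly irreducible* if there is exactly one probability vector $\nu(t)$ with $\nu(t)A(t)=0$.

Put $\Psi(t,r)=(\psi^{ij}(t,r))=\exp(A(t)r)-\mathbb 1\nu(t)$. Our conditions are as follows.

**(H1)** Each $A(t)$ is weakly irreducible, $A(\cdot)$ is continuously differentiable, and $B(\cdot)$ is continuous.

**(H2)** For each $t\in[0,T]$ there are $K_t,\kappa_t>0$ such that $\|\Psi(t,r)\|\le K_te^{-\kappa_tr}$ for all $r\ge0$.

REMARK 2.2. (i) Condition (H1) asks for one derivative fewer than condition (A1) of [17].

(ii) By Doeblin's theorem, the bound in (H2) holds at $t$ if and only if, for some $r$, some column of $\exp(A(t)r)$ is bounded away from zero. It would therefore be equivalent to bound only $\sup_{i,j}|\psi^{ij}(t,r)|$. On a finite state space, weak irreducibility provides a state that is accessible from all others, so (H1) implies (H2).

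(iii) Condition (A2) of [17] is printed as the bound in (H2) at $t=0$ only. The argument there uses the bound at every $t$, through [17, Proposition 2.4(i)]. On $\mathbb N$ the two are different: Example 4.2 shows that the theorem is false if the bound is assumed only at $t=0$. We therefore state the condition in the form in which [17] uses it. The criterion in (ii) is open in $t$, so the printed condition does give (H2), and hence the theorem, on some initial interval $[0,T_0]$.

Fix $f\in\ell_\infty$; in [17], $f\in\ell_1$. The scaled functional occupation measure is

$$\xi_\varepsilon(t)=\frac1{\sqrt\varepsilon}\int_0^t\big[f(\alpha_\varepsilon(s))-\nu(s)f\big]\,ds. \tag{2.1}$$

Let $Z(t)=\int_0^\infty\Psi(t,r)\,dr$. Since $A\Psi=\partial_r\Psi$ and $\nu\Psi=0$,

$$-A(t)Z(t)=I-\mathbb 1\nu(t),\qquad \nu(t)Z(t)=0. \tag{2.2}$$

The limit variance in [17, (2.10)] is

$$v(t)=\int_0^t\sigma^2(s)\,ds,\qquad \sigma^2(s)=2\sum_i\nu^i(s)f(i)\,(Z(s)f)(i). \tag{2.3}$$

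Besides the strong Markov property and the Borel–Cantelli lemma, the proof uses the following textbook facts; see [2] for jump processes and [10] for Brownian motion.

PROPOSITION 2.3. *Let $\alpha$ have law $P_\varepsilon$, and let $W$ be a standard Brownian motion.*

(i) (Dynkin's formula.) *For $h\in\mathcal C^1$, put*

$$\begin{aligned}
M^h(t)&=h(t,\alpha(t))-h(0,\alpha(0))-\int_0^t(\dot h+G_\varepsilon h)(s,\alpha(s))\,ds,\\
V^h(t)&=\int_0^t\sum_j g_\varepsilon^{\alpha(s)j}(s)\,[h(s,j)-h(s,\alpha(s))]^2\,ds.
\end{aligned}$$

*Then $M^h$ and $(M^h)^2-V^h$ are martingales. The same holds with any starting time and starting state.*

(ii) *At a path $x$ that starts in $i_0$ and jumps to $i_1,\dots,i_l$ at times $s_1<\dots<s_l$, the law $P_\varepsilon$ has density*

$$p^{i_0}\prod_{j=1}^{l}g_\varepsilon^{i_{j-1}i_j}(s_j)\;\exp\Big(\int_0^Tg_\varepsilon^{x(s)x(s)}(s)\,ds\Big) \tag{2.4}$$

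*with respect to counting measure in the states and Lebesgue measure in the times.*

(iii) *Let $a\le0<b$, and let $\tau$ be the first time $W$ hits $\{a,b\}$. Then $P(W(\tau)=a)=b/(b-a)$, $E\tau=EW(\tau)^2$, and $Ee^{\theta\tau}<\infty$ for some $\theta>0$.*

(iv) (Lévy's modulus.) *Almost surely, on each bounded interval,*

$$\sup_{|s-s'|\le r}|W(s)-W(s')|=O\big(\sqrt{r\log(1/r)}\big)\qquad\text{as } r\to0.$$

## 3. Scaled functional occupation measures

THEOREM 3.1. *Assume* (H1) *and* (H2). *There is a probability space carrying a standard Brownian motion $W$ and chains $\alpha_\varepsilon$ with laws $P_\varepsilon$, $0<\varepsilon\le1$, such that the diffusion $\xi(t)=W(v(t))$ satisfies, almost surely,*

$$\sup_{0\le t\le T}|\xi_\varepsilon(t)-\xi(t)|=O\big(\varepsilon^{1/4}\log(1/\varepsilon)\big)\qquad\text{as }\varepsilon\to0. \tag{3.1}$$

*In particular, the left side is almost surely $o(\varepsilon^\delta)$ for every $\delta\in(0,1/4)$.*

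REMARK 3.2. In (3.1), $\varepsilon$ runs through all real values, outside a single null set. As in every strong invariance principle, the choice of the joint law is part of the assertion. If the chains were independent, for example, an almost sure limit would be deterministic.

By Remark 2.2(ii), the finite-state theorem is a special case.

THEOREM 3.3. *If the state space is finite, the conclusion of Theorem 3.1 holds under* (H1) *alone.*

PROOF OF THEOREM 3.1. There are four steps. In the first three, $\varepsilon$ is fixed and we write $\alpha$ for $\alpha_\varepsilon$.

*Step* 1. *The Poisson equation, used twice.*

LEMMA 3.4. *For every $u\in\mathcal C^1$ there is $h\in\mathcal C^1$ such that*

$$-A(t)h(t)=u(t)-(\nu(t)u(t))\mathbb 1, \tag{3.2}$$

*and $h(t)-Z(t)u(t)$ is a multiple of $\mathbb 1$. Along every path,*

$$\Big|\int_0^t\big[u(s,\alpha(s))-\nu(s)u(s)\big]\,ds-\varepsilon M^h(t)\Big|\le K\varepsilon. \tag{3.3}$$

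PROOF. Fix $t$. If $Ay=0$, then $y=e^{Ar}y\to(\nu y)\mathbb 1$ as $r\to\infty$. Together with (2.2), this shows that the solutions of (3.2) are exactly the vectors $Zu+c\mathbb 1$, $c\in\mathbb R$.

Define $L(t)y=y(1)\mathbb 1-A(t)y$ on $\ell_\infty$. Multiplying by $\nu$ shows that $Lh=u$ is equivalent to (3.2) together with $h(1)=\nu u$, and the latter equation determines $c$. So $L(t)$ has a bounded inverse. Inversion of bounded operators is smooth, and therefore $h(t)=L(t)^{-1}u(t)$ belongs to $\mathcal C^1$.

Finally, by (1.1),

$$\varepsilon M^h(t)=-\int_0^t(Ah)(s,\alpha(s))\,ds+\varepsilon\Big[h(t,\alpha(t))-h(0,\alpha(0))-\int_0^t(\dot h+Bh)(s,\alpha(s))\,ds\Big].$$

The bracket is bounded, so (3.3) follows from (3.2). □

From now on, $h$ is the function given by the lemma for $u=f$, and $M=M^h$, $V=V^h$. Put

$$q(t,i)=\sum_ja^{ij}(t)\,[h(t,j)-h(t,i)]^2\ge0.$$

With products taken componentwise, $q=A(h^2)-2h\,Ah$, so $q\in\mathcal C^1$. Let $N$ be the martingale given by the lemma for $u=q$.

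PROPOSITION 3.5. *We have $\sigma^2=\nu q$; in particular, $v$ is nondecreasing and Lipschitz. Along every path,*

$$|\xi_\varepsilon(t)-\sqrt\varepsilon M(t)|\le K\sqrt\varepsilon,\qquad |\varepsilon V(t)-\varepsilon N(t)-v(t)|\le K\varepsilon, \tag{3.4}$$

*and $M$, $N$ and $V$ change by at most $K$ over any time interval of length at most $\varepsilon$.*

PROOF. Using first $\nu A=0$ and (3.2), and then $h=Zf+c\mathbb 1$ and $\nu Z=0$, we get

$$\nu q=2\sum_i\nu^i\,[f(i)-\nu f]\,h(i)=2\sum_i\nu^if(i)(Zf)(i)=\sigma^2.$$

The first bound in (3.4) is (3.3) for $u=f$. The second is (3.3) for $u=q$, because

$$\Big|\varepsilon V(t)-\int_0^tq(s,\alpha(s))\,ds\Big|\le K\varepsilon.$$

The last assertion follows from this display and (3.3), since the integrands are bounded. □

*Step* 2. *Reading the chain off a Brownian motion.* The next lemma is Skorokhod's two-point device, arranged so that it selects a point of an arbitrary space.

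LEMMA 3.6. *Let $Q$ be a probability measure and $Y$ a bounded measurable function with $\int Y\,dQ=0$. There is a random pair $(x_-,x_+)$, with $Y(x_-)\le0\le Y(x_+)$, that has the following property. Run an independent Brownian motion $W$ until the first time $\tau$ that it hits $\{Y(x_-),Y(x_+)\}$. Select $x=x_-$ if $W(\tau)=Y(x_-)$, and $x=x_+$ otherwise. Then*

$$x\text{ has law }Q,\qquad W(\tau)=Y(x),\qquad E\tau=\int Y^2\,dQ.$$

PROOF. Let $c=\int_{\{Y>0\}}Y\,dQ=-\int_{\{Y\le0\}}Y\,dQ$. If $c=0$, take $x_-=x_+$ with law $Q$. Otherwise give the pair the law

$$c^{-1}\,[Y(x_+)-Y(x_-)]\,Q(dx_-)\,Q(dx_+)\qquad\text{on } H=\{Y(x_-)\le0<Y(x_+)\}.$$

Its total mass is $Q(Y\le0)+Q(Y>0)=1$. By Proposition 2.3(iii), for any measurable set $C$,

$$\begin{aligned}
P(x\in C)&=c^{-1}\iint_H\big[Y(x_+)I_C(x_-)-Y(x_-)I_C(x_+)\big]\,Q(dx_-)\,Q(dx_+)\\
&=Q(C\cap\{Y\le0\})+Q(C\cap\{Y>0\})=Q(C).
\end{aligned}$$

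Moreover, $E\tau=EW(\tau)^2=EY(x)^2$. □

Let $m=\lceil T/\varepsilon\rceil$ and $t_k=\min(k\varepsilon,T)$ for $0\le k\le m$. Let $Q_{k,i}$ be the law of the chain on $[t_{k-1},t_k]$, started in $i$ at time $t_{k-1}$. The increments $\Delta_kM$, $\Delta_kN$ and $\Delta_kV$ over this interval are functions of that piece of path. By Proposition 2.3(i),

$$\int\Delta_kM\,dQ_{k,i}=\int\Delta_kN\,dQ_{k,i}=0,\qquad \int(\Delta_kM)^2\,dQ_{k,i}=\int\Delta_kV\,dQ_{k,i}. \tag{3.5}$$

Now let a Brownian motion $W$ be given. Draw $\alpha(0)$ from $p$. For each of the countably many indices $(k,i)$, draw the pair of Lemma 3.6 for $Q=Q_{k,i}$ and $Y=\sqrt\varepsilon\,\Delta_kM$. All draws are independent of each other and of $W$.

Put $S_0=0$, and suppose that $S_{k-1}$ and the path of $\alpha$ up to time $t_{k-1}$ have been defined. Apply the selection rule of the lemma to the pair with index $(k,\alpha(t_{k-1}))$ and the Brownian motion $W(S_{k-1}+\cdot)-W(S_{k-1})$. Continue $\alpha$ by the selected piece, call the hitting time $\tau_k$, and put $S_k=S_{k-1}+\tau_k$.

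Let $\mathcal G_k$ be generated by $\alpha(0)$, the pairs with first index at most $k$, $S_k$ and $W(\cdot\wedge S_k)$. By the strong Markov property, $\mathcal G_{k-1}$, the pairs with first index $k$, and the Brownian motion used at stage $k$ are independent. So, given $\mathcal G_{k-1}$, the $k$th piece has law $Q_{k,\alpha(t_{k-1})}$. Hence $\alpha$ has law $P_\varepsilon$. The lemma and (3.5) also give

$$W(S_k)=\sqrt\varepsilon M(t_k),\qquad E\{\tau_k\mid\mathcal G_{k-1}\}=\varepsilon E\{\Delta_kV\mid\mathcal G_{k-1}\}. \tag{3.6}$$

*Step* 3. *Comparing $S_k$ with $v(t_k)$.*

PROPOSITION 3.7. *For all sufficiently small $\varepsilon$,*

$$P\Big(\max_{k\le m}|S_k-v(t_k)|>4\sqrt\varepsilon\log(1/\varepsilon)\Big)\le K\varepsilon^3. \tag{3.7}$$

PROOF. Put $D_k=\tau_k/\varepsilon-\Delta_kV+\Delta_kN$. By (3.5) and (3.6), $E\{D_k\mid\mathcal G_{k-1}\}=0$. By (3.4),

$$\Big|S_k-v(t_k)-\varepsilon\sum_{j\le k}D_j\Big|\le K\varepsilon. \tag{3.8}$$

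By Proposition 3.5, $|D_k|\le K+\tau_k/\varepsilon$, and $\tau_k$ is at most the time that the Brownian motion used at stage $k$ takes to hit $\pm K\sqrt\varepsilon$. Brownian scaling and Proposition 2.3(iii) therefore give $E\{D_k^2e^{\sqrt\varepsilon|D_k|}\mid\mathcal G_{k-1}\}\le K$ for small $\varepsilon$. Since $e^y\le1+y+y^2e^{|y|}$,

$$E\{e^{\pm\sqrt\varepsilon D_k}\mid\mathcal G_{k-1}\}\le1+K\varepsilon.$$

Iterating this bound and using (3.8), we obtain

$$E\exp\big(\pm[S_k-v(t_k)]/\sqrt\varepsilon\,\big)\le K(1+K\varepsilon)^m\le K.$$

By Markov's inequality, each of the $m\le K/\varepsilon$ indices contributes at most $K\varepsilon^4$ to the probability in (3.7). □

*Step* 4. *Passing to the limit.* Let $\varepsilon_n=n^{-1/2}$. Carry out Step 2 for each $\varepsilon_n$, always with the same $W$. Call the resulting chain $\beta_n$, and let $\zeta_n$ be its scaled occupation measure (2.1).

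Since $\sum_n\varepsilon_n^3<\infty$, almost surely the event in (3.7) occurs for only finitely many $n$. For all other large $n$, with $\varepsilon=\varepsilon_n$ and $t\in[t_{k-1},t_k]$, Proposition 3.5 and (3.6) give

$$|\zeta_n(t)-W(S_k)|\le K\sqrt\varepsilon,\qquad |S_k-v(t)|\le4\sqrt\varepsilon\log(1/\varepsilon)+K\varepsilon.$$

Lévy's modulus on $[0,v(T)+1]$ now yields

$$\sup_{0\le t\le T}|\zeta_n(t)-W(v(t))|=O\big(\varepsilon_n^{1/4}\log(1/\varepsilon_n)\big)\qquad\text{a.s.} \tag{3.9}$$

It remains to fill in the other values of $\varepsilon$. Let $\Lambda>0$ bound all the $|a^{ii}(t)|$, and put $c_\varepsilon=e^{-\Lambda T\varepsilon}$.

LEMMA 3.8. *If $0<\varepsilon\le1$ and $n=\lfloor\varepsilon^{-2}\rfloor$, then $P_\varepsilon\ge c_\varepsilon P_{\varepsilon_n}$ as measures.*

PROOF. We have $G_\varepsilon=G_{\varepsilon_n}+\eta A$, where

$$\eta=\varepsilon^{-1}-\sqrt n=\frac{\varepsilon^{-2}-n}{\varepsilon^{-1}+\sqrt n}\in[0,\varepsilon].$$

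In passing from $G_{\varepsilon_n}$ to $G_\varepsilon$, no off-diagonal entry decreases, and each diagonal entry decreases by at most $\Lambda\varepsilon$. Now compare the densities (2.4). □

COMPLETION OF THE PROOF OF THEOREM 3.1. Write $n=\lfloor\varepsilon^{-2}\rfloor$. By Lemma 3.8,

$$R_\varepsilon=\frac{P_\varepsilon-c_\varepsilon P_{\varepsilon_n}}{1-c_\varepsilon}$$

is a probability measure. On a product space, adjoin paths $\gamma_\varepsilon$ with laws $R_\varepsilon$, $0<\varepsilon\le1$, and one variable $U$ that is uniform on $(0,1)$ and independent of everything else. Define

$$\alpha_\varepsilon=\begin{cases}\beta_n,& U\le c_\varepsilon,\\ \gamma_\varepsilon,& U>c_\varepsilon.\end{cases}$$

Then $\alpha_\varepsilon$ has law $P_\varepsilon$. Since $U<1$ and $c_\varepsilon\to1$, we have $\alpha_\varepsilon=\beta_n$ for all sufficiently small $\varepsilon$. For those $\varepsilon$,

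$$\xi_\varepsilon=(\varepsilon_n/\varepsilon)^{1/2}\zeta_n,\qquad \varepsilon_n/\varepsilon=1+O(\varepsilon^2).$$

By (3.9), the $\zeta_n$ are almost surely uniformly bounded. Thus (3.1) follows from (3.9). □

REMARK 3.9. The argument also settles two points that need attention in [17]. First, the process used there as the approximating martingale, [17, (3.5)], is Lipschitz in $t$ by [17, (3.4)], so it is not a martingale unless it vanishes. The term $h(t,\alpha(t))$ in $M$ makes the necessary correction. Second, the Borel–Cantelli lemma is applied in [17, Lemma 3.9] along a sequence only, and the embedding [17, (3.18)] is an identity in law for each separate $\varepsilon$. Steps 2 and 4 supply the common Brownian motion and the remaining values of $\varepsilon$.

## 4. A queueing application and a counterexample

EXAMPLE 4.1. Consider a single-server queue on $\{0,\dots,m_0\}$ with arrival rates $\lambda_i(t)/\varepsilon$ for $i<m_0$ and service rates $\mu_i(t)/\varepsilon$ for $i>0$; compare [17, Section 4]. Suppose that the $\lambda_i$ and $\mu_i$ are positive and continuously differentiable. Then $\nu$ is determined by $\nu^i\lambda_i=\nu^{i+1}\mu_{i+1}$. Theorem 3.3 gives, almost surely and uniformly in $t$,

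$$\int_0^tf(\alpha_\varepsilon(s))\,ds=\int_0^t\nu(s)f\,ds+\sqrt\varepsilon\,W(v(t))+O\big(\varepsilon^{3/4}\log(1/\varepsilon)\big).$$

The variance is explicit. Put $C_i=\sum_{j\le i}\nu^j[f(j)-\nu f]$. Multiplying the $j$th equation of (3.2) by $\nu^j$ and summing over $j\le i$ gives $\nu^i\lambda_i[h(i+1)-h(i)]=-C_i$. Hence

$$\sigma^2(t)=\nu(t)q(t)=2\sum_{i=0}^{m_0-1}\frac{C_i(t)^2}{\nu^i(t)\lambda_i(t)}.$$

The next example justifies Remark 2.2(iii). It plays no part in the proof of Theorem 3.1.

EXAMPLE 4.2. Take the state space $\mathbb N$, $T=3$, $B=0$ and $f=I_{\{1\}}$. Let $\varphi\ge0$ be smooth, with $\varphi(0)=1$ and $\varphi=0$ on $[1,3]$. The only transitions of $A(t)$ are, for $i\ge2$,

$$1\to i\ \text{ at rate } a_i=4^{-i}i^{-2},\qquad i\to1\ \text{ at rate } b_i(t)=2^{-i}+\varphi(t).$$

Then $A(\cdot)$ is infinitely differentiable. Each $A(t)$ is irreducible and reversible, with $\nu^1=(1+\sum_ia_i/b_i)^{-1}$ and $\nu^i=\nu^1a_i/b_i$. Under $A(0)$ the chain is reset to state $1$ at rate $1$, so $\|\Psi(0,r)\|\le2e^{-r}$. Thus (A1) and (A2) of [17] hold as printed.

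The variance in (2.3) is also well defined. Conditioning on the first jump gives

$$\int_0^\infty e^{-\theta r}\psi^{11}(t,r)\,dr=\frac1\theta\Big[\Big(1+\sum_i\frac{a_i}{\theta+b_i}\Big)^{-1}-\nu^1\Big].$$

By reversibility $\psi^{11}\ge0$, so we may let $\theta\to0$ and obtain

$$\sigma^2=2(\nu^1)^3\sum_i\frac{a_i}{b_i^2}\le2\sum_i i^{-2}.$$

The corresponding diffusion $\xi$ therefore has Hölder continuous paths.

Suppose that $\sup_t|\xi_\varepsilon(t)-\xi(t)|=o(\varepsilon^\delta)$ almost surely, for some coupling and some $\delta>0$. Take $\varepsilon=a_i$ and let $i\to\infty$. Then, almost surely, the largest increment of $\xi_\varepsilon$ over time intervals of length at most $2^{-i}$ is exponentially small in $i$. Also, the time spent in state $1$ during $[1,2]$ tends to $\rho=\nu^1(1)>0$.

Let $J$ count the jumps $1\to i$ during $[1,2]$. They occur at rate $a_i/\varepsilon=1$ while the chain is in state $1$. So $EJ\to\rho$, and $EJ^2\le2$ by comparison with a Poisson variable of mean $1$. The Cauchy–Schwarz inequality gives $\liminf P(J\ge1)\ge\rho^2/2$.

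After the first such jump, the chain stays in $i$ for at least the time $2^i\varepsilon\le2^{-i}$ with probability $e^{-1}$. During that time $\xi_\varepsilon$ falls by $\rho\,2^i\sqrt\varepsilon=\rho/i$. An increment of size $\rho/i$ thus occurs with probability bounded away from zero, which is a contradiction.

## 5. Concluding remarks

Ergodicity enters the proof only through the Poisson equation in Step 1. After that step, nothing is needed about transition probabilities or the speed of mixing. This is why one derivative of $A$, continuity of $B$ and boundedness of $f$ are enough.

The exponent $1/4$ comes from evaluating a Brownian motion at a clock that is accurate to order $\sqrt\varepsilon$, and we do not claim that it is best possible. The selection rule of Step 2 is one-dimensional. Vector-valued occupation measures and generators with several ergodic classes, both raised in [17], are not covered by it.
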